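\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\ra}{\triangleleft}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\id}{{\rm id}}
\newcommand{\End}{{\rm End}}
\newcommand{\ver}{{\rm ver}}
\newcommand{\sw}[1]{{}_{\scriptscriptstyle(#1)}}
\newcommand{\proof}{\noindent{\bf Proof\ }}
\newcommand{\eproof}{$\quad\diamond$\medskip}

\begin{document}

\begin{center}
{\LARGE A SHORT CONSTRUCTION OF THE KILLING FORM METRIC ON QUANTUM GROUPS}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} We give a short proof of Majid's theorem that the braided-Killing form of a dual quasitriangular Hopf algebra is $\Ad$-invariant and braided-symmetric, and defines a quantum Riemannian metric when it is nondegenerate. The form is invariant because it is the image of $1$ under a chain of comodule maps. It is symmetric because it lifts to a sum of four terms in $H\tens H$, of which the braiding fixes two and exchanges the other two. The argument applies to every finite-dimensional bicovariant calculus and to the trace in every finite-dimensional comodule.
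\end{quote}

\section{Introduction}

A semisimple Lie group has a bi-invariant metric, obtained by composing the Killing form with the Maurer-Cartan form. The main construction of \cite{Ma}, Theorem~4.7 there, extends this to a dual quasitriangular Hopf algebra $H$, such as $\C_q[G]$, within the frame bundle approach of \cite{Ma:rie}. One takes a certain braided trace $T\in H$ and projects both factors of $\Delta T$ to the left-invariant 1-forms. The theorem says that the resulting tensor $\eta$ is $\Ad$-invariant and is fixed by the braiding $\Psi$ of the calculus. If $\eta$ is nondegenerate, it gives a metric $g$ with $\wedge(g)=0$.

The proof in \cite{Ma} goes through the square of the antipode. It first establishes a cyclic symmetry of the iterated coproducts of a character, and uses this to compute $T$ and $\Ad\, T$. It then uses the functional implementing $S^{-2}$ to obtain $(\id\tens S^2)\Delta^{\rm op}T=\Delta T$. A separate result, \cite[Prop.~4.2]{Ma}, converts this twisted symmetry into braided symmetry for invariant tensors.

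We show that these steps can be dropped. The formula for $\Psi$ makes sense on $H\tens H$ before any projection is made, and there it fixes {\em every} coproduct. Projecting $\Delta T$ to the kernel of the counit adds a multiple of $\Delta 1$ and subtracts $T\tens 1+1\tens T$. The last two terms are exchanged by $\Psi$ as soon as $T$ is invariant. Invariance of $T$, in turn, holds because each operation in its definition is a comodule map. We need neither cyclicity nor any property of $S^2$, and the R-matrix enters through one use of one axiom.

The paper is arranged as follows. Section~2 passes from an invariant element to a metric, on any Hopf algebra. Section~3 shows that $T$ is invariant and deduces Majid's result as Theorem~\ref{main}. Nondegeneracy is a hypothesis in its last assertion, exactly as in \cite{Ma}. Section~4 checks that the metric is also one in the global frame bundle sense, so that this interpretation too is independent of the results proved in \cite{Ma}.

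The individual ingredients have earlier sources, and our contribution is the shorter route through them. The closest argument is that of Watts \cite[Sec.~5]{Wat}, in the dual setting of a quasitriangular Hopf algebra. He proves invariance of ${\rm tr}(uxy)$ from the fact that Drinfeld's element $u$ implements $S^2$, and obtains braided symmetry by taking the trace of the quantum Lie algebra relations. Lemma~\ref{key} is a dual form of the second step which does not need those relations or a dually paired Hopf algebra. Its symmetry assertion also follows from the identity $\Psi(\pi\tens\pi)\Delta=(\pi\tens\pi)(\Delta-\Ad)$, used in \cite[Sec.~2.1]{Ma:hod} to construct exterior algebras. Braidings on $H\tens H$ of the kind we use go back to Woronowicz \cite{Wor:sol}. The braided-Killing form and a diagrammatic proof of its symmetry are due to Majid \cite{Ma:lie}, who also notes for finite groups that a form depending only on the product is braided-symmetric \cite[Sec.~5.2]{Ma}. The description of $T$ as a braided trace is how its formula is found in \cite{Ma}. Invariance of quantum traces and of their coproducts is well known, see for example \cite{BM:cla}.

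\subsection*{Preliminaries}

Throughout, $H$ is a Hopf algebra over a field $k$ with invertible antipode $S$. We write $\Delta h=h\sw1\tens h\sw2$ for the coproduct and $v\mapsto v\sw0\tens v\sw1$ for right coactions, and we sum over repeated indices. A tensor product of comodules has the coaction $v\tens w\mapsto v\sw0\tens w\sw0\tens v\sw1w\sw1$. An element $v$ is {\em invariant} if $v\mapsto v\tens1$. In Sections~2 and~3, $H$ is a comodule by
\[ \Ad(h)=h\sw2\tens(Sh\sw1)h\sw3.\]

We use the standard description of bicovariant calculi \cite{Wor:dif}. Such a calculus is given by an $\Ad$-stable right ideal $Q_H\subseteq\ker\eps$. The quotient $\Omega_0=\ker\eps/Q_H$ inherits the coaction $\Ad$ and a right action $\ra$ by multiplication. Let $\pi:H\to\Omega_0$ send $h$ to the class of $h-\eps(h)1$; this map is called $\tilde\pi_{\Omega_0}$ in \cite{Ma}. The Maurer-Cartan form $e(\pi h)=(Sh\sw1)\extd h\sw2$ satisfies
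\begin{equation}\label{calc}
H\tens\Omega_0\cong\Omega^1(H)\ \ {\rm by}\ \ h\tens v\mapsto h\,e(v),\qquad e(v)h=h\sw1\,e(v\ra h\sw2).
\end{equation}
The wedge product is the quotient map from $\Omega^1(H)\tens_H\Omega^1(H)$ by $\ker(\id-\Psi)$. Here $\Psi$ is the bimodule map which corresponds under $e\tens_He$ to
\begin{equation}\label{Psi}
\Psi(v\tens w)=w\sw0\tens v\ra w\sw1,\qquad v,w\in\Omega_0.
\end{equation}
A tensor fixed by $\Psi$ is {\em braided-symmetric}.

Metrics are defined as in \cite[Sec.~3]{Ma}. Let $V$ be a finite-dimensional comodule. A linear map $e:V\to\Omega^1(H)$ is a {\em $V$-bein} if $h\tens v\mapsto h\,e(v)$ is a bijection $H\tens V\to\Omega^1(H)$. A linear map $e^*:V^*\to\Omega^1(H)$ is a {\em $V$-cobein} if $f\tens h\mapsto e^*(f)h$ is a bijection $V^*\tens H\to\Omega^1(H)$. Such a pair defines the {\em Riemannian metric} $g=e^*(f^a)\tens_He(v_a)$, where $\{v_a\},\{f^a\}$ are dual bases. A tensor $\eta=\eta^1\tens\eta^2\in V\tens V$ (sum understood) is {\em nondegenerate} if $f\mapsto\eta^1f(\eta^2)$ is a bijection $V^*\to V$.

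\section{Metrics from invariant elements}

In this section the Hopf algebra and its bicovariant calculus are arbitrary.

\begin{lemma}\label{key}
If $T\in H$ is $\Ad$-invariant, then $\eta_T=(\pi\tens\pi)\Delta T$ is invariant and braided-symmetric.
\end{lemma}

\proof The unit and counit are comodule maps, hence so is $\pi$. So is $\Delta$, since the coaction on $\Delta h$ is
\[ h\sw2\tens h\sw5\tens(Sh\sw1)h\sw3(Sh\sw4)h\sw6=h\sw2\tens h\sw3\tens(Sh\sw1)h\sw4=(\Delta\tens\id)\Ad(h).\]
Thus $\eta_T$ is invariant.

Define $\Psi$ on all of $H\tens H$ by $\Psi(a\tens b)=b\sw2\tens a(Sb\sw1)b\sw3$. This preserves $\ker\eps\tens\ker\eps$ and induces (\ref{Psi}) on the quotient $\Omega_0\tens\Omega_0$. The tensor $\eta_T$ is the class of
\begin{equation}\label{four}
\Delta T-1\tens T-T\tens1+\eps(T)\Delta1\ \in\ \ker\eps\tens\ker\eps.
\end{equation}
For every $h\in H$ we have
\[ \Psi(\Delta h)=h\sw3\tens h\sw1(Sh\sw2)h\sw4=\Delta h,\qquad \Psi(h\tens1)=1\tens h,\qquad\Psi(1\tens h)=\Ad(h).\]
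As $\Ad(T)=T\tens1$, the map $\Psi$ fixes the outer terms of (\ref{four}) and exchanges the inner ones. \eproof

\begin{corol}\label{metric}
If in addition $\Omega_0$ is finite-dimensional and $\eta=\eta_T$ is nondegenerate, then $g=(e\tens_He)\eta$ is a braided-symmetric Riemannian metric with $\wedge(g)=0$.
\end{corol}

\proof By (\ref{calc}), the Maurer-Cartan form is an $\Omega_0$-bein and the map $v\tens h\mapsto e(v)h$ corresponds to $v\tens h\mapsto h\sw1\tens v\ra h\sw2$. The latter has inverse $h\tens v\mapsto v\ra S^{-1}h\sw2\tens h\sw1$. By nondegeneracy, $e^*(f)=e(\eta^1)f(\eta^2)$ is therefore a cobein. The metric defined by $e,e^*$ is $g$. Lemma~\ref{key} gives $\Psi(g)=g$, which means that $\wedge(g)=0$. \eproof

\section{Killing form metric on dual quasitriangular Hopf algebras}

We now suppose that $H$ has a dual quasitriangular structure $\CR:H\tens H\to k$, in the conventions of \cite{Ma:book}. The axiom that supplies invariant elements is
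\begin{equation}\label{R}
b\sw1a\sw1\,\CR(a\sw2\tens b\sw2)=\CR(a\sw1\tens b\sw1)\,a\sw2b\sw2,\qquad a,b\in H.
\end{equation}
Let $X$ be a finite-dimensional comodule with basis $\{x_j\}$ and coaction $x_j\mapsto x_i\tens t^i{}_j$. Its {\em character} is $t^i{}_i$. The dual $X^*$ has coaction $y^j\mapsto y^l\tens St^j{}_l$ on the dual basis.

\begin{lemma}\label{trace}
If $\tau$ is the character of $X$, then $T=\CR(\tau\sw1\tens S\tau\sw2)\tau\sw3$ is $\Ad$-invariant.
\end{lemma}

\proof Consider the maps $k\to X\tens X^*\to X^*\tens X\to H$ given in turn by
\[ 1\mapsto x_j\tens y^j,\qquad x\tens y\mapsto y\sw0\tens x\sw0\,\CR(x\sw1\tens y\sw1),\qquad y^l\tens x_i\mapsto t^l{}_i.\]
Each is a comodule map: the first because $t^i{}_jSt^j{}_l=\delta^i{}_l$, the second by (\ref{R}), and the third because $\Ad(t^l{}_i)=t^m{}_n\tens(St^l{}_m)t^n{}_i$. Their composite sends $1$ to $\CR(t^i{}_j\tens St^j{}_l)\,t^l{}_i=T$. \eproof

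It remains to put this in the notation of \cite[Sec.~4.1]{Ma}. There $W$ is a finite-dimensional comodule with matrix elements $\rho^\alpha{}_\beta$, and $\phi=\rho_W\circ\CQ:H\to V=\End(W)$ is the map
\[ \phi(h)^\alpha{}_\beta=\CR(\rho^\alpha{}_\gamma\tens h\sw1)\,\CR(h\sw2\tens\rho^\gamma{}_\beta).\]
We have $\phi(1)=\id$, since $\CR(h\tens1)=\CR(1\tens h)=\eps(h)$. The standing hypothesis is that $H$ carries the bicovariant calculus of \cite{Ma:cla} with $Q_H=\ker\eps\cap\ker\phi$, and that $\phi$ identifies $\Omega_0$ with $V$. The coaction, the braiding and the form $e$ are transferred to $V$ by this identification.

\begin{theorem}\label{main}
{\rm\cite[Thm.~4.7]{Ma}} Let $H$ be dual quasitriangular and equipped with this calculus, and put
\[ \tau=\rho^\alpha{}_\alpha S\rho^\beta{}_\beta,\qquad T=\CR(\tau\sw1\tens S\tau\sw2)\tau\sw3.\]
Then the braided-Killing form $\eta_{\Omega_0}=(\pi\tens\pi)\Delta T$ is $\Ad$-invariant and braided-symmetric. Its image in $V\tens V$ is
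\[ \eta=(\phi\tens\phi)\Delta T-\id\tens\phi(T)-\phi(T)\tens\id+\eps(T)\,\id\tens\id.\]
When it is nondegenerate, $g=(e\tens_He)\eta$ is a braided-symmetric Riemannian metric and $\wedge(g)=0$.
\end{theorem}

\proof The element $\tau$ is the character of $W\tens W^*$, so $T$ is invariant by Lemma~\ref{trace}. Now apply Lemma~\ref{key} and Corollary~\ref{metric}. The formula for $\eta$ is $\phi\tens\phi$ applied to (\ref{four}). \eproof

The map $\phi$ was used only to write down the formula for $\eta$. The other assertions therefore hold for any finite-dimensional bicovariant calculus and any character $\tau$, chosen independently. For example, let $H$ be the function algebra of a finite group, with $\CR=\eps\tens\eps$ and the calculus of a conjugacy class. Then $T=\tau$, and (\ref{four}) is the form $\tau(ab)-\tau(b)-\tau(a)+\tau(1)$ for $a,b$ in the class. Taking the character of the conjugation action on the class gives the projected Killing form of \cite[Sec.~5.2]{Ma}.

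\section{The frame bundle}

We end by recovering the global meaning of $g$. We write $M$ for the copy of $H$ that serves as the base. The total space is the trivial Hopf-Galois extension $P=M\tens H$, with coaction $\id\tens\Delta$. Following Durdevic's treatment of trivial bundles \cite{Dur}, we give it the product calculus
\[ \Omega^1(P)=(\Omega^1(M)\tens H)\oplus(M\tens\Omega^1(H)),\qquad\extd(m\tens h)=\extd m\tens h+m\tens\extd h,\]
with factorwise multiplication by $P$. This is the calculus presented as a quotient of the universal one in \cite[Prop.~3.1]{Ma}. It is right-covariant and restricts to $\Omega^1(M)$ on the base. Its first summand equals each of $P\Omega^1(M)$, $\Omega^1(M)P$ and $P\Omega^1(M)P$. The vertical map $\ver(p\,\extd p')=pp'\sw0\tens\pi(p'\sw1)$ is the projection to the second summand, which is $P\tens\Omega_0$ by (\ref{calc}). Hence
\[ 0\to P\Omega^1(M)P\to\Omega^1(P)\stackrel{\ver}{\longrightarrow}P\tens\Omega_0\to0\]
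is exact, and $P$ is a quantum principal bundle in the sense of \cite{BM:gau}.

We recall the global definitions from \cite{Ma:rie} and \cite[Sec.~2]{Ma}. A {\em framing} is an equivariant map $\theta:V\to P\Omega^1(M)$ such that $p\tens v\mapsto p\,\theta(v)$ is a bijection from the invariants $(P\tens V)^H$ to $\Omega^1(M)$. A {\em coframing} is an invariant element $\theta^*=\theta^{*1}\tens\theta^{*2}$ of $\Omega^1(M)P\tens V$ such that $\sigma\mapsto\theta^{*1}\sigma(\theta^{*2})$ is a bijection from the equivariant maps $V\to P$ to $\Omega^1(M)$. Their metric is $\theta^{*1}\tens_P\theta(\theta^{*2})$.

\begin{propos}
In the setting of Corollary~\ref{metric}, with $V=\Omega_0$, the formulae $\theta(v)=e(v\sw0)\tens v\sw1$ and $\theta^*=(\theta\tens\id)\eta$ define a framing and a coframing with metric $g$.
\end{propos}

\proof The comodule axiom makes $\theta$ equivariant, so $\theta^*$ is invariant. The map $m\tens h\tens v\mapsto m\tens v\sw0\tens hv\sw1$ is a bijection $P\tens V\to M\tens V\tens H$, with inverse $m\tens v\tens h\mapsto m\tens hS^{-1}v\sw1\tens v\sw0$. It turns the coaction into $\Delta$ on the last factor, and it turns $p\tens v\mapsto p\,\theta(v)$ into $m\tens v\tens h\mapsto m\,e(v)\tens h$. On the invariants $M\tens V\tens1$ this is the bijection given by the bein.

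The equivariant maps $V\to P$ are exactly $\sigma(v)=s(v\sw0)\tens v\sw1$, where $s=(\id\tens\eps)\sigma$ ranges over ${\rm Lin}(V,M)=V^*\tens M$. Invariance of $\eta$ gives
\[ \theta(\eta^1)\sigma(\eta^2)=e(\eta^1\sw0)\,s(\eta^2\sw0)\tens\eta^1\sw1\eta^2\sw1=e(\eta^1)\,s(\eta^2)\tens1,\]
which is the bijection given by the cobein. The same calculation with $\theta,e$ in place of $\sigma,s$ gives $\theta(\eta^1)\tens_P\theta(\eta^2)=g\tens1$. \eproof

The direct sum also describes the connections on this bundle, as in \cite{Dur}. A connection is an equivariant map $\omega:\Omega_0\to\Omega^1(P)$ with $\ver\,\omega(v)=1\tens v$. This condition fixes its second component to be $1\tens e(v)$. Equivariance says that its first component is $A(v\sw0)\tens v\sw1$ for a unique, arbitrary linear map $A:\Omega_0\to\Omega^1(M)$. This is the correspondence between connections and gauge fields in \cite[Thm.~3.3]{Ma}.

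\end{document}
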